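\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\HH}{\mathbb H}

\begin{document}
\title[Spectra of composition operators]{Spectra of composition operators on the Hardy space of a half plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrum of every bounded composition operator on the Hardy space $H^2$ of the right half-plane. Suppose that the inducing map is not an automorphism, and let $\lambda$ be its angular derivative at infinity. If $\lambda\neq1$, the spectrum is the closed disc of radius $\sqrt\lambda$. If $\lambda=1$, it is the union of a closed disc and a family of logarithmic spirals, both given explicitly in terms of the map.
\end{abstract}
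\maketitle

\section{Introduction}
The spectra of composition operators on the Hardy space of the unit disc have been investigated for half a century. The answer depends on the dynamics of the inducing map. Most exact results, such as those of Kamowitz \cite{Kam}, Cowen \cite{Cow}, Cowen and MacCluer \cite{CM} and Bourdon \cite{Bou1,Bou2}, ask for univalence or for regularity at the boundary. Parabolic maps are the least understood; for some of them Cowen found spectra made up of logarithmic spirals.

On the right half-plane, Matache \cite{Mat08} showed that $C_\varphi$ is bounded exactly when $\varphi$ has a finite angular derivative $\lambda$ at infinity. Elliott and Jury \cite{EJ} proved that its norm, essential norm and spectral radius are then all $\sqrt\lambda$. For versions on weighted Bergman and Zen spaces see \cite{CP} and the references there. The spectrum itself appears to be known only for special symbols. Schroderus \cite{Sch} treated linear fractional maps, and Matache \cite{Mat16} some further cases. G\"ul \cite{Gul} and G\"ul and Koca \cite{GK} treated maps $z+\psi(z)$ with $\psi$ bounded, quasicontinuous on the boundary, and of real part bounded away from zero. In a related direction, Gao and Zhou \cite{GZ} recently found the spectra of generators of hyperbolic semigroups on Bergman spaces of the disc, under an analyticity hypothesis.

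We strengthen the theorem of Elliott and Jury by finding the whole spectrum of every bounded composition operator on $H^2$, with no further hypothesis on the symbol (Theorem~\ref{T:main}). Several tools are borrowed. Rotating the spectrum by bounded eigenfunctions goes back to \cite{Cow}, testing along orbits to \cite{Kam,CM}, the use of the counting function to Shapiro \cite{Sha}, and the construction of backward orbits to Poggi-Corradini \cite{PC}. We also use the argument of Hartogs' lemma, a N\"orlund-type contour integral for difference equations, and a standard summation device from the theory of exponential dichotomies.

\section{Preliminaries}
Write $\HH=\{\Re z>0\}$ and $z=x+iy$. We norm $H^2=H^2(\HH)$ so that its reproducing kernel is $k_w(z)=1/(z+\overline w)$; thus $|f(z)|\le\|f\|/\sqrt{2x}$. By the Paley--Wiener theorem, a holomorphic $F$ with $F(x)\to0$ as $x\to+\infty$ belongs to $H^2$ if and only if $\int_\HH|F'|^2x\,dA<\infty$. For a holomorphic self-map $\varphi$ of $\HH$, let $C_\varphi f=f\circ\varphi$, let $\varphi_n$ be the $n$th iterate, and let $\lambda$ be the non-tangential limit of $z/\varphi(z)$ at infinity.

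\begin{prop}[Matache, Elliott--Jury \cite{Mat08,EJ}]\label{P:EJ}
The operator $C_\varphi$ is bounded on $H^2$ if and only if $\sup\Re z/\Re\varphi(z)<\infty$. In that case the supremum equals $\lambda$, and $\|C_\varphi\|=\sqrt\lambda$.
\end{prop}

From now on $T=C_\varphi$ is bounded. Put $b_w(z)=(z-w)/(z+\overline w)$ and $p(z,w)=|b_w(z)|$, and let $d$ be the hyperbolic distance for the metric $|dz|/x$. The \emph{step} $p(z,\varphi(z))$ does not increase along an orbit. For a self-map $f$ of $\HH$ let $f^\#(z)=|f'(z)|\Re z/\Re f(z)$. If $0<p(z,w)\le p_0<1$, then
\begin{equation}\label{E:dist}
1-\frac{p(f(z),f(w))}{p(z,w)}\asymp 1-f^\#(z),
\end{equation}
with constants depending only on $p_0$. (In disc coordinates with $f(0)=0$, apply the Schwarz--Pick lemma to $f(\xi)/\xi$.) If $\lambda\le1$, then
\begin{equation}\label{E:growth}
\limsup_{n\to\infty}\,(\Re\varphi_n(z))^{1/n}\le1/\lambda,
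\end{equation}
since $d(z,\varphi_n(z))\le2d(z,R)+n\,d(R,\varphi(R))$ and $d(R,\varphi(R))\to\log(1/\lambda)$ as $R\to+\infty$.

We say that $\varphi$ has \emph{zero step} if the steps tend to $0$ along every orbit.

\begin{prop}[Valiron, Pommerenke, Baker--Pommerenke \cite{Val,Pom,BP}]\label{P:abel}
Suppose that $\varphi$ is not the identity.
\begin{enumerate}
\item If $\lambda<1$, or if $\lambda=1$ and $\varphi$ does not have zero step, there is a holomorphic $u:\HH\to\HH$ with $u\circ\varphi=u+i$ or $u\circ\varphi=u-i$.
\item If $\lambda=1$ and $\varphi$ has zero step, then $(\varphi_n-\varphi_n(1))/(\varphi_{n+1}(1)-\varphi_n(1))$ converges locally uniformly to a function $h$ with $h\circ\varphi=h+1$.
\end{enumerate}
\end{prop}
For $\lambda<1$, Valiron's theorem gives $v:\HH\to\HH$ with $v\circ\varphi=v/\lambda$, and we take $u=(\pi/2+i\log v)/\log(1/\lambda)$.

We shall study the equation
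\begin{equation}\label{E:eq}
F\circ\varphi-\zeta F=g
\end{equation}
and its iterated form
\begin{equation}\label{E:iter}
F\circ\varphi_n=\zeta^nF+\sum_{j=0}^{n-1}\zeta^{n-1-j}g\circ\varphi_j.
\end{equation}
If $T-\zeta$ is surjective, then \eqref{E:eq} has a solution with $\|F\|\le M\|g\|$, and one constant $M$ serves for all points of a small closed disc about $\zeta$.

To \emph{normalize at} $a\in\HH$ is to replace $\varphi$ by $\varphi^a=A^{-1}\circ\varphi\circ A$, where $A(z)=z\Re a+i\Im a$. This moves $a$ to $1$ and replaces $T$ by a unitarily equivalent operator. If $T-\zeta$ is surjective and $\varphi^{a_\nu}$ converges locally uniformly to a self-map $\Phi$, then $C_\Phi$ is bounded and $C_\Phi-\zeta$ is surjective, as one sees by taking weak limits of solutions. Replacing $\varphi$ by $\overline{\varphi(\overline z)}$ reflects the spectrum in the real axis.

\begin{lem}\label{L:ext}
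Let $D\subset D'$ be domains and $\beta:D\to\HH$ holomorphic. If $g\circ\beta$ extends holomorphically to $D'$ for every $g\in H^2$, then $\beta$ extends to a holomorphic map $D'\to\HH$.
\end{lem}
\begin{proof}
Taking $g=k_1$ extends $\beta$ meromorphically. Taking $g=k_w$ shows that the extension omits $-\overline w$, for each $w\in\HH$. Now use the open mapping theorem.
\end{proof}

For the rest of this section, suppose that $\lambda=1$ and that $\varphi$ is not an automorphism. Then $\psi(z)=\varphi(z)-z$ has positive real part and is $o(z)$ non-tangentially. Its Herglotz measure $\mu$ satisfies
\begin{equation}\label{E:herg}
\epsilon(z):=\frac{\Re\psi(z)}{x}=\int_{\mathbb R}\frac{d\mu(t)}{|z-it|^2},\qquad \psi'(z)=-\int_{\mathbb R}\frac{d\mu(t)}{(z-it)^2}.
\end{equation}
In particular $|\psi'|\le\epsilon\le|\psi|/x$. Hence $\log\psi$ is $1$-Lipschitz for $d$, and both $\epsilon$ and $|\psi|/x$ decrease to $0$ along horizontal lines. Put
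\[
E_\delta=\{z\in\HH:|\psi(z)|<\delta x\},\qquad N_n(w)=\sum_{\varphi_n(z)=w}\Re z,
\]
counting multiplicities. Each $E_\delta$ is connected and contains the far part of every sector $|\arg z|\le\theta<\pi/2$. Boundaries and closures are taken in $\HH$ unless we say otherwise. The spectrum will be described by the three numbers
\begin{gather*}
\theta_1=\lim_{\delta\to0}\inf_{E_\delta}\arg\psi,\qquad\theta_2=\lim_{\delta\to0}\sup_{E_\delta}\arg\psi,\\
\rho=\lim_{\delta\to0}\rho_\delta,\quad\text{where}\quad\rho_\delta=\limsup_{n\to\infty}\,\sup_{w\notin E_\delta}\left(\frac{N_n(w)}{\Re w}\right)^{1/(2n)}.
\end{gather*}
Note that $\rho_\delta$ increases as $\delta$ decreases, and that these numbers are unchanged by normalization.

\begin{lem}\label{L:count}
\begin{enumerate}
\item $N_n(w)\le\Re w$. In particular $\rho\le1$.
\item If $F\in H^2$ and $F-c$ vanishes on $\varphi_n^{-1}(w)$, with multiplicities, then $2|c|^2N_n(w)\le\|F\|^2$.
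\item $N_n$ satisfies the maximum principle on relatively compact subdomains of $\HH$. Also, $N_n(w)/\Re w$ has the same supremum on $\HH\setminus E_\delta$ as on $\partial E_\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Take finitely many points of $\varphi_n^{-1}(w)$, let $\Sigma$ be the sum of their real parts, and let $B$ be their Blaschke product, with $B(\infty)=1$. Letting $z\to+\infty$ in $|b_w\circ\varphi_n|\le|B|$ gives $\Sigma\le\Re w$. Also $1-B\perp BH^2$, $\|1-B\|^2=2\Sigma$ and $F-c(1-B)\in BH^2$. This proves (1) and (2).

If $z\to\infty$ with $x\ge\tau>0$, then $k_z\to0$ weakly, so $k_{\varphi_n(z)}\to0$ weakly and $\varphi_n(z)\to\infty$. Therefore $N_n^\tau(w)=\sum_{\varphi_n(z)=w}(\Re z-\tau)^+$ is continuous and subharmonic. It increases to $N_n$ as $\tau\downarrow0$, which gives the first part of (3). Let $c$ be the supremum on $\partial E_\delta$. The function equal to $(N_n^\tau(w)-c\Re w)^+$ off $E_\delta$ and to $0$ on $E_\delta$ is subharmonic, at most $\Re w$, and $o(|w|)$. It vanishes by the Phragm\'en--Lindel\"of principle.
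\end{proof}

\section{Main results}
The automorphisms that induce bounded operators are the maps $z/\lambda+ib$ with $b$ real. Except for the identity, they have as spectrum the circle $|\zeta|=\sqrt\lambda$ \cite{Sch}. All other maps are covered by the following theorem.

\begin{thm}\label{T:main}
Let $C_\varphi$ be bounded on $H^2(\HH)$, and suppose that $\varphi$ is not an automorphism. If $\lambda=1$ and $-\pi/2<\theta_1\le\theta_2<\pi/2$, then
\begin{equation}\label{E:spec}
\sigma(C_\varphi)=\{|\zeta|\le\rho\}\cup S,\qquad S=\{\exp(-te^{i\theta}):t\ge0,\ \theta_1\le\theta\le\theta_2\}.
\end{equation}
In every other case, $\sigma(C_\varphi)=\{|\zeta|\le\sqrt\lambda\}$.
\end{thm}

By Proposition~\ref{P:EJ}, the last assertion requires only that we put each $\zeta$ with $0<|\zeta|<\sqrt\lambda$ in the spectrum. We divide the proof according to the dynamics of $\varphi$.

\subsection*{The case $\lambda>1$}
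The first proposition holds for every value of $\lambda$, and will be needed again later.

\begin{prop}\label{P:back}
Suppose that $\varphi(z_{j+1})=z_j$ for $j\ge0$, where $z_0\ne z_1$, $\sup_jd(z_j,z_{j+1})<\infty$ and $\Re z_j\ge cr^{2j}$ for some $c,r>0$. If $T-\zeta$ is surjective for some $|\zeta|<r$, then $\varphi$ is an automorphism.
\end{prop}
\begin{proof}
The numbers $p(z_j,z_{j+1})$ increase to a limit in $(0,1)$. After discarding initial terms, \eqref{E:dist} gives $\varphi_j^\#(z_j)\ge1/2$ for all $j$. By Landau's theorem, the inverse branches $\beta_j$ of $\varphi_j$ with $\beta_j(z_0)=z_j$ exist on a common neighborhood of $z_0$, and $\varphi\circ\beta_{j+1}=\beta_j$.

Use a disc coordinate $\xi$ on $\HH$ centered at $z_0$. Let $|\xi|<t$ be the largest disc to which all the $\beta_j$ extend as maps into $\HH$, and suppose that $t<1$. On each smaller disc $\Re\beta_j\ge c'r^{2j}$, by the Schwarz--Pick lemma. So for $g\in H^2$ the series
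\[
\sum_{j\ge1}\omega^{j-1}g(\beta_j(\xi))=\sum_{m\ge0}c_m(\omega)\xi^m
\]
is holomorphic for $|\omega|<r$, $|\xi|<t$. Fix $r_1\in(|\zeta|,r)$ and a small closed disc $O\subset\{|\omega|<r_1\}$ about $\zeta$. For $\omega\in O$, \eqref{E:iter} shows that the series equals the solution $F$ of $F\circ\varphi-\omega F=g$, and $\|F\|\le M\|g\|$.

Thus for $t_1<t<t_2<1$ we have $|c_m|\le Ct_1^{-m}$ on $|\omega|\le r_1$ and $|c_m|\le Ct_2^{-m}$ on $O$. The two-constants theorem gives $|c_m|\le C(t_1^{1-\kappa}t_2^\kappa)^{-m}$ on $|\omega|\le r_1/2$, where $\kappa>0$ depends only on $O$ and $r_1$. Taking Taylor coefficients in $\omega$, we see that every $g\circ\beta_j$ extends to $|\xi|<t^{1-\kappa}$. By Lemma~\ref{L:ext}, this contradicts the choice of $t$. Hence $\beta_1$ is a self-map of $\HH$ with $\varphi\circ\beta_1=\mathrm{id}$, and $\varphi$ is an automorphism.
\end{proof}

Now let $\lambda>1$, and let $V=\{|\arg z|\le\pi/4\}$. We have $\varphi(z)/z\to1/\lambda$ at infinity in $V$, and $d(z,z/\lambda)$ is a strictly increasing function of $|\arg z|$. So there are $\eta,R>0$ with the following property. If $z\in V$, $|z|\ge R$ and $d(z,\varphi(z))\le\log\lambda+\eta$, then $|\arg z|\le\pi/8$, $\varphi(z)\in V$, and $|z|/(2\lambda)\le|\varphi(z)|\le|z|/\sqrt\lambda$.

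As steps do not increase, the orbit of a large real point stays in $V$ until it reaches $R/(2\lambda)\le|z|<R$. Reading these orbits backwards and using a diagonal argument, we obtain an infinite backward orbit in $V$ with bounded steps, tending to infinity. Then $z_{j+1}/z_j\to\lambda$, so Proposition~\ref{P:back} applies with every $r<\sqrt\lambda$. This proves Theorem~\ref{T:main} for $\lambda>1$.

\subsection*{Maps of positive step}
\begin{prop}\label{P:pos}
Suppose that $\varphi$ is as in Proposition~\ref{P:abel}(1). If $T-\zeta$ is invertible for some $0<|\zeta|<\sqrt\lambda$, then $\varphi$ is an automorphism.
\end{prop}
\begin{proof}
We may assume that $u\circ\varphi=u+i$. Put $m=e^{-2\pi u}$, so that $m\circ\varphi=m$. We claim that for each $g\in H^2$ the system
\begin{equation}\label{E:sys}
Tf_j-\zeta f_{j+1}=\delta_{j,-1}\,mg\qquad(j\in\mathbb Z)
\end{equation}
has a unique solution in $\ell^2(\mathbb Z;H^2)$, and that it depends boundedly on $g$. For $0\le t\le2\pi$ let $F_t=e^{-(2\pi-t)u}(T-\zeta)^{-1}(e^{-tu}g)$. Then $TF_t=e^{it}(\zeta F_t+mg)$, so $f_j=\frac1{2\pi}\int_0^{2\pi}e^{ijt}F_t\,dt$ is a solution. If $(f_j)$ solves the homogeneous system, then $e^{-tu}\sum_je^{-ijt}f_j$ lies in $\ker(T-\zeta)$ for almost every $t$, so all the $f_j$ vanish. This proves the claim. Write $\Pi g=f_{-1}$.

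If $f_0=0$ for every $g$, then $g=(\Pi g/m)\circ\varphi$. By Lemma~\ref{L:ext} a local inverse of $\varphi$ extends to a self-map of $\HH$, and $\varphi$ is an automorphism.

Otherwise there is $f\ne0$ with $\sum_{j\ge0}|\zeta|^{-2j}\|T^jf\|^2<\infty$, and the same holds for each $g\in fH^\infty$. For such $g$, the solution of \eqref{E:sys} is $f_j=-\zeta^{-j-1}T^j(mg)$ for $j\ge0$ and $f_j=0$ for $j<0$. So $\Pi$ vanishes on $fH^\infty$. Next let $c\in\HH$. If $(f_j)$ is the solution for $g$, then $(b_c(u+ij)f_j)$ is the solution for $b_c(u)g$. Hence $\Pi(b_c(u)g)$ vanishes wherever $u=c+i$.

The inner factors of the functions $b_c(u)$ are pairwise coprime, so all but countably many are coprime to that of $f$. For these $c$, Beurling's theorem shows that $fH^\infty+b_c(u)H^2$ is dense, and so every $\Pi g$ vanishes on $u^{-1}(c+i)$. It follows that $\Pi=0$. Then $f_0=-mg/\zeta$, and $\|m\cdot g\circ\varphi_j\|\le C|\zeta|^j\|g\|$ for all $g$ and $j\ge0$. Taking $g=k_{\varphi_j(1)}$ and evaluating at $1$ gives $\Re\varphi_j(1)\ge c|\zeta|^{-2j}$, contrary to \eqref{E:growth}.
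\end{proof}

\subsection*{The sectorial case}
Here $\lambda=1$ and $-\pi/2<\theta_1\le\theta_2<\pi/2$. We first describe the dynamics. The constants in the next lemma are unchanged by normalization.

\begin{lem}\label{L:geom}
The map $\varphi$ has zero step. Let $h$ be as in Proposition~\ref{P:abel}(2). There are $\delta_0>0$, $\alpha<1$ and $\theta_0<\pi/2$ such that the following hold.
\begin{enumerate}
\item On $E_{\delta_0}$ we have $|\psi'/\psi|\le\alpha/x$. For $\delta<\delta_0$, $\partial E_\delta$ is a graph $x=\gamma(y)>0$ with Lipschitz constant at most $\alpha/(1-\alpha)$.
\item On $E_{\delta_0}$, $h$ is univalent, $h'\psi=1+O(|\psi|/x)$, $\frac12\le|h'\psi|\le2$, and $|\arg\psi|,|\arg h'|\le\theta_0$.
\item Let $-\pi/2-\theta_1<\beta_-<0<\beta_+<\pi/2-\theta_2$ and $W=\{te^{i\beta}:t\ge0,\ \beta_-\le\beta\le\beta_+\}$. Put $X=\Re h^{-1}$ on $\Omega=h(E_{\delta_0})$. If $\delta$ is small enough, $w\in h(\overline{E_\delta})$ and $|v|\le1$, then $w+v+W\subset\Omega$, and $X\ge X(w+v)\ge X(w)/2$ on that set.
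\end{enumerate}
\end{lem}
\begin{proof}
Choose $\theta<\pi/2$ with $|\arg\psi|\le\theta$ on $\overline{E_\delta}$ for small $\delta$. Moving to the right from a point outside $E_\delta$ we meet $\partial E_\delta$, so $\epsilon\ge\delta\cos\theta$ outside $E_\delta$. By \eqref{E:growth} no orbit avoids $E_\delta$. Hence $\varphi$ has zero step.

If $|\psi(z)|/x$ is small, then $|\arg\psi|\le\theta$ on a large hyperbolic disc about $z$. The Schwarz--Pick lemma for $\psi^{\pi/(2\theta)}$ on this disc gives the inequality in (1), for any $\alpha\in(2\theta/\pi,1)$. So $\log(|\psi|/x)$ has $x$-derivative at most $-(1-\alpha)/x$, and $y$-derivative at most $\alpha/x$ in modulus. This proves (1).

By \eqref{E:herg}, $|\psi(z)-\psi(w)|\le\sqrt{\epsilon(z)\epsilon(w)}\,|z-w|$, so $\varphi$ is injective on $E_1$. Orbits starting in $E_{1/4}$ stay in $E_1$. Hence all the iterates are injective on $E_{1/4}$, and by Hurwitz's theorem so is $h$. Koebe's distortion theorem, applied to $h(z+\psi(z))-h(z)=1$, gives (2).

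For (3), choose $\delta_1$ and $c>0$ with $|\arg(e^{i\beta}/h')|\le\pi/2-c$ on $E_{\delta_1}$ for all $\beta\in[\beta_-,\beta_+]$. While it remains in $E_{\delta_1}$, a solution of $\dot z=e^{i\beta}/h'(z)$ stays in the cone $z(0)+\{|\arg z|\le\pi/2-c\}$. This cone lies within a bounded hyperbolic distance of the horizontal ray from $z(0)$. So it lies in $E_{C\delta}$ if $z(0)\in E_{2\delta}$. For small $\delta$ the solution therefore exists for all positive time, with increasing real part. Finally, by (2), a displacement $|v|\le1$ in $\Omega$ moves $z$ by $O(\delta x)$.
\end{proof}

Next we solve \eqref{E:eq} in the coordinate $h$. Let $0<|\zeta|\le1$, and choose nonzero $s_\pm$ with
\[
e^{-s_\pm}=\zeta,\qquad\arg s_-<\theta_1,\qquad\arg s_+>\theta_2,\qquad s_+-s_-=2\pi im.
\]
This is always possible for some $m\ge1$, and it is possible with $m=1$ when $\zeta\notin S$. Choose $\beta_\pm$ in Lemma~\ref{L:geom}(3) so that $\Re(s_\pm e^{i\beta_\pm})<0$. Let $L$ be the boundary of $W-\frac12$, oriented upwards. For distinct small $v_1,\dots,v_m$ put
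\[
K(v)=e^{s_+v}\prod_{l=1}^m\bigl(1-e^{2\pi i(v-v_l)}\bigr)^{-1}.
\]
Then $K$ decays exponentially along both ends of $L$, and $K(v+1)=K(v)/\zeta$. If $f$ is bounded and holomorphic near $w-\frac12+W$, the residue theorem between $L$ and $L+1$ gives
\begin{equation}\label{E:contour}
\int_L\bigl(f(w+v+1)-\zeta f(w+v)\bigr)K(v)\,dv=2\pi i\zeta\sum_{l=1}^mf(w+v_l)\operatorname{Res}_{v_l}K.
\end{equation}

\begin{lem}\label{L:layer}
Let $|\zeta|>\rho$ and $g\in H^2$, and let $F$ be a holomorphic solution of \eqref{E:eq} on $\HH$. If $F(x)\to0$ as $x\to+\infty$ and $\int_{E_\delta}|F'|^2x\,dA<\infty$ for some $\delta$, then $F\in H^2$.
\end{lem}
\begin{proof}
Take $\rho<r<|\zeta|$, so that $N_j(w)\le Cr^{2j}\Re w$ off $E_\delta$. For $n\ge1$ let $D_n$ be the set of points whose orbit first enters $E_\delta$ at time $n$. These sets cover $\HH\setminus E_\delta$, and on their union \eqref{E:iter} gives
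\[
|F'|\le\sum_{n\ge1}|\zeta|^{-n}|(F\circ\varphi_n)'|\,1_{D_n}+\sum_{j\ge0}|\zeta|^{-j-1}|(g\circ\varphi_j)'|\,1_{\{\varphi_j\notin E_\delta\}}.
\]
Changing variables, $\int_{\{\varphi_j\notin E_\delta\}}|(g\circ\varphi_j)'|^2x\,dA\le Cr^{2j}\|g\|^2$. Changing variables by $\varphi_{n-1}$ and then by $\varphi$, and using $N_1(w)\le\Re w$, we also get
\[
\int_{D_n}|(F\circ\varphi_n)'|^2x\,dA\le Cr^{2n}\int_{E_\delta}|F'|^2x\,dA.
\]
So both series converge in $L^2(x\,dA)$.
\end{proof}

\begin{prop}\label{P:upper}
If $|\zeta|>\rho$ and $\zeta\notin S$, then $T-\zeta$ is invertible.
\end{prop}
\begin{proof}
We may assume that $|\zeta|\le1$. Take $m=1$ and $v_1=0$, so that the right side of \eqref{E:contour} is $-\zeta f(w)$. Applied to $f=F\circ h^{-1}$ with $TF=\zeta F$, the formula shows that $T-\zeta$ is injective.

Given $g\in H^2$, put $G=g\circ h^{-1}$. For small $\delta$, define $F$ on $E_\delta$ by
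\[
F(z)=-\frac1\zeta\int_LG(h(z)+v)K(v)\,dv.
\]
By \eqref{E:contour}, $F$ satisfies \eqref{E:eq} wherever the step is small enough. That set is forward invariant and absorbs every orbit, so \eqref{E:iter} extends $F$ to a solution on $\HH$. Since $X(w)\le2X(w+v)$ for $v\in L$, we have $|F|\le C\|g\|x^{-1/2}$ on $E_\delta$. For the same reason, Minkowski's inequality gives
\[
\int_{E_\delta}|F'|^2x\,dA\le C\int_\Omega|G'|^2X\,dA\le C\|g\|^2.
\]
Now apply Lemma~\ref{L:layer}.
\end{proof}

\begin{prop}\label{P:disc}
If $0<|\zeta|<\rho$, then $T-\zeta$ is not surjective.
\end{prop}
\begin{proof}
Suppose that it is. Fix $s_\pm$, $m$ and $L$, then a small $\delta$ and a number $r$ with $|\zeta|<r<\rho_\delta$. By Lemma~\ref{L:count}(3), for infinitely many $n$ there is $a\in\partial E_\delta$ with $N_n(a)>r^{2n}\Re a$. Normalize at $a$, and subtract a constant from $h$ so that $h(1)=0$. The constants below do not depend on $n$ or $a$.

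Along the curve $h^{-1}([0,\infty))$ we have $|\psi|\ge c\delta/x$, since $\log\psi$ is Lipschitz. Hence $X'(t)\ge c\delta/X(t)$ for $t\ge0$. So $X(t)\to\infty$ uniformly, and $X\ge1+3c_1$ on $\frac12+W$ for some $c_1>0$. Fix a small $\eta>0$. By the maximum principle there are points $w_1,\dots,w_m$ with $N_n(w_l)>r^{2n}$ such that $v_l=h(w_l)$ has modulus $l\eta/m$. If $\eta$ is small enough, then $|w_l-1|\le c_1$. The residues $\alpha_l=\operatorname{Res}_{v_l}K$ are bounded above and below in modulus. For a solution $F\in H^2$ of \eqref{E:eq}, formula \eqref{E:contour} with $w=1$ gives
\begin{equation}\label{E:rel}
\Bigl|\sum_{l=1}^m\alpha_l\bigl(\zeta F(w_l)+g(w_l)\bigr)\Bigr|\le C\sup_{x\ge1+3c_1}|g|.
\end{equation}

For a fixed $\tau>0$ take
\[
g(z)=e^{-\tau nz}k_1(z)\prod_{l=2}^mb_{w_l}(z)\prod_{l=1}^m\prod_{j=1}^nb_{w_l}(\varphi_j(z)),
\]
and a solution with $\|F\|\le M$. By \eqref{E:iter}, $\zeta^nF-F(w_l)$ vanishes on $\varphi_n^{-1}(w_l)$, with multiplicities. So $|F(w_l)|\le C(|\zeta|/r)^n$, by Lemma~\ref{L:count}(2). For $j\ge1$ the numbers $\Re\varphi_j(w_1)=X(v_1+j)$ are at least $1+3c_1$, and they tend to infinity uniformly. Thus the factors $|b_{w_l}(\varphi_j(w_1))|$ are bounded below and tend to $1$ uniformly as $j\to\infty$. As $g(w_l)=0$ for $l\ge2$, \eqref{E:rel} becomes
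\[
e^{-\tau n(1+c_1)-o(n)}\le C(|\zeta|/r)^n+Ce^{-\tau n(1+3c_1)}.
\]
This is false for large $n$ if $\tau(1+c_1)<\log(r/|\zeta|)$.
\end{proof}

\begin{prop}\label{P:spiral}
If $\zeta\in S$ and $|\zeta|>\rho$, then $\zeta\in\sigma(T)$.
\end{prop}
\begin{proof}
Suppose that $T-\zeta$ is invertible, and write $\zeta=e^{-s}$ with $s$ in the sector defining $S$. The resolvent set is open, so we may assume that $s\neq0$, and that $\theta_1<\arg s<\theta_2$ unless $\theta_1=\theta_2$.

First let $\theta_1=\theta_2$. There are points $s'$ arbitrarily near $s$ with $e^{-s'}\notin S$. By Proposition~\ref{P:upper}, the path $\exp(-s'+te^{i\theta_1})$, $t\ge0$, joins such a point to infinity within the resolvent set. So $\zeta$ is in the unbounded component, and $(T-\zeta)^{-1}$ preserves every closed $T$-invariant subspace, in particular $e^{-\tau z}H^2$ for $\tau>0$. That is, $e^{-\tau\psi}F\circ\varphi-\zeta F=g$ always has a solution with $\|F\|\le M\|g\|$. Take $x>0$, $g=k_x$ and $\tau=|s|/|\psi(x)|$, and evaluate at $x$ to get
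\[
\|k_x\|\le M\bigl\|\overline{e^{-\tau\psi(x)}}\,k_{\varphi(x)}-\overline\zeta k_x\bigr\|.
\]
The right side is $o(\|k_x\|)$ as $x\to\infty$, a contradiction.

Now let $\theta_1<\arg s<\theta_2$. Fix a small $\delta<\Re s/2$, and put
\[
\Gamma=\partial E_\delta,\qquad U=\Re(sh)-\tfrac12\log x.
\]
We shall show that $e^{-sh}$ is an eigenvector of $T$.

\emph{Step 1: there is $C$ such that $\max_JU\le\max_{\partial J}U+C$ for every compact arc $J\subset\Gamma$, where $\partial J$ is its pair of endpoints.} Let $F=(T-\zeta)^{-1}g$ and $P(z)=\int_z^{\varphi(z)}Fe^{sh}\,dh$. Then $P'=\zeta^{-1}ge^{sh}h'$, and $|P|\le C\|g\|e^U$ on $\Gamma$. Hence
\begin{equation}\label{E:volt}
\Bigl|\int_Jg\,(e^{sh})'\,dz\Bigr|\le C\|g\|\max_{\partial J}e^U.
\end{equation}
Suppose that the claim fails along arcs $J_\nu$. Normalize at the point of $J_\nu$ where $U$ is largest, with $h(1)=0$. Then $U\le0$ on $J_\nu$, and $U\to-\infty$ at the endpoints.

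Integrate $|\psi'/\psi|\le\alpha/x$ along a path in $\overline{E_\delta}$ that goes from $1$ to the right as far as $C(1+|y|)$, then vertically, then left to $\gamma(y)+iy$. This gives $\gamma(y)^{1-\alpha}\ge c(1+|y|)^{-2\alpha}$. So on $J_\nu$ we have
\[
|(e^{sh})'|\le Cx^{-1/2}\le C(1+|y|)^A
\]
for a fixed $A$. Along a subsequence, the normalized functions $\psi$ converge to a function $\Psi$, the graphs $\Gamma$ converge to a Lipschitz graph $\Gamma_\infty\subset\HH$, and the functions $h$ converge to a function $H$ on $\{|\Psi|<\delta_0x\}$. The endpoints of $J_\nu$ go to infinity, because $U$ is locally uniformly bounded on the graphs.

Fix an integer $q>A+1$. By \eqref{E:volt}, the function
\[
\Lambda(\xi)=\int_{\Gamma_\infty}\frac{(e^{sH})'(z)}{(z-\xi)^q}\,dz
\]
vanishes for $\Re\xi<0$, and so everywhere to the left of $\Gamma_\infty$. By the jump formula, to the right of $\Gamma_\infty$ it is a nonzero constant multiple of $(e^{sH})^{(q)}$. Since $|\Psi(x)|\le\delta x^\alpha$ for $x\ge1$, the curve $\Gamma_\infty$ goes to infinity tangentially. So $\Lambda$ is bounded far out in the sector $|\arg\xi|\le\theta_0$, and $e^{sH}$ has polynomial growth there. The orbit $(z_j)$ of $1$ under $z+\Psi(z)$ lies in this sector, and it grows polynomially in $j$ because $|\Psi(z_j)|\le C|z_j|^\alpha$. But $|e^{sH(z_j)}|=e^{j\Re s}$, a contradiction.

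\emph{Step 2: as $y$ increases along $\Gamma$, $U$ has arbitrarily large increments of both signs.} Choose $a_\nu$ with $\delta_\nu=|\psi(a_\nu)|/\Re a_\nu\to0$ and $\arg\psi(a_\nu)\to\theta_2$, and normalize at $a_\nu$. Any limit of the functions $\psi/\delta_\nu$ has argument at most $\theta_2$, with equality at $1$. So it is the constant $e^{i\theta_2}$, and $\delta_\nu h'\to e^{-i\theta_2}$ locally uniformly.

Let $z^\pm=\gamma(\pm1)\pm i$. By Lemma~\ref{L:geom}, $|\delta_\nu h'|\le Cx^{-\alpha}$ on the segments $[z^\pm,1\pm i]$, and $c\delta_\nu^{1/(1-\alpha)}\le\gamma(\pm1)\to0$. Dominated convergence gives
\[
\delta_\nu\bigl(U(z^+)-U(z^-)\bigr)\to\Re(2ise^{-i\theta_2})=2|s|\sin(\theta_2-\arg s)>0.
\]
With $\theta_1$ in place of $\theta_2$, the limit is negative.

\emph{Step 3.} By Step 1, $U$ is bounded below on the part of $\Gamma$ above a large positive increment, and on the part below a large negative one. So it is bounded below on $\Gamma$. The same holds with $s\pm\eta$ or $s\pm i\eta$ in place of $s$, for small $\eta>0$. Therefore $U\ge c|h|-C$ on $\Gamma$.

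From any point of $E_\delta$, the solution of $\dot z=-1/h'(z)$ moves to the left within a cone and reaches $\Gamma$ in finite time. Along it, $h$ moves at unit speed and $U$ decreases at rate at least $\Re s-\delta>0$. So $U\ge c|h|-C$ throughout $E_\delta$, with a smaller $c$. Thus $F=e^{-sh}$ is $O(x^{-1/2})$ on $E_\delta$, and
\[
\int_{E_\delta}|F'|^2x\,dA\le C\int_{\mathbb C}e^{-2c|w|}\,dA(w)<\infty.
\]
Since $F\circ\varphi=\zeta F$, Lemma~\ref{L:layer} gives $F\in H^2$. This contradicts the invertibility of $T-\zeta$.
\end{proof}

As the spectrum is closed and $0\in\overline S$, Propositions~\ref{P:upper}, \ref{P:disc} and \ref{P:spiral} prove \eqref{E:spec}.

\subsection*{The remaining case}
We are left with the maps of zero step for which $\lambda=1$ and either $\theta_1=-\pi/2$ or $\theta_2=\pi/2$. These resemble a vertical translation along long stretches. Magnifying such a stretch near the imaginary axis will produce a sequence of maps of the following kind.

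\begin{lem}\label{L:system}
Let $0<|\zeta|<1$, and let $f_0,f_1,\dots$ be holomorphic self-maps of $\HH$ with $\Re f_j(z)\ge x$. Suppose that $\Re f_j(z)\le x+\eta$ whenever $j\ge1$ and $x\ge1$. Suppose also that for every finitely supported sequence $(g_j)$ in $H^2$ there are $F_j\in H^2$ with
\begin{equation}\label{E:system}
F_j\circ f_j-\zeta F_{j+1}=g_j\quad(j\ge0),\qquad\sum\|F_j\|^2\le M^2\sum\|g_j\|^2.
\end{equation}
Then $\Re f_0(z)\le M^2x$ on $\HH$.
\end{lem}
\begin{proof}
Call $w_0,\dots,w_n$ a \emph{chain} if $\Re w_n\ge1$ and $w_i=f_{j+i}(w_{i+1})$ for $0\le i<n$, for some $j\ge1$. Along a chain,
\begin{equation}\label{E:chain}
F_j(w_0)-\zeta^nF_{j+n}(w_n)=\sum_{i=1}^n\zeta^{i-1}g_{j+i-1}(w_i).
\end{equation}
Let $S_n$ be the supremum of $\Re w_0-\Re w_n$ over all chains. This sequence is subadditive, so $a=\lim S_n/n=\inf S_n/n$ exists. Put $\sigma=\log(1/|\zeta|)$.

We claim that if $t>0$, $ta<\sigma$, and $g_j\in e^{-tz}H^2$ for all $j\ge1$, then $F_j\in e^{-tz}H^2$ for all $j\ge1$. If $\Re w>1+\eta$, then $z\mapsto w+z-f_j(z)$ maps $\{x>1\}$ into the strip $\Re w-\eta\le x\le\Re w$. By Wolff's lemma it has a fixed point, which is a preimage of $w$ under $f_j$. So a chain starting at $w$ can be continued until $\Re w_n\le1+\eta$, or else for ever. In either case \eqref{E:chain} gives
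\[
|F_j(w)|\le Ce^{-t\Re w}\sum_{i\ge1}e^{-\sigma i+tS_i}.
\]
The series converges, and the claim follows by the Paley--Wiener theorem.

Suppose that $a>0$, and let $0<t<\sigma/a$. For a chain, put $q_i=e^{-\sigma i-t\Re w_i}(\Re w_i)^{-1/2}$. Let $g_{j+i-1}$, for $1\le i\le n$, be the multiple of $e^{-tz}k_{w_i}$ of norm $q_i$ that makes the $i$th term of \eqref{E:chain} positive, and let the other $g$'s vanish. By the claim, $|F_l(w)|\le\|F_l\|e^{-t\Re w}(2\Re w)^{-1/2}$ for $l\ge1$. So \eqref{E:chain} gives
\[
\sum_{i=1}^nq_i^2\le2M^2(q_0^2+q_n^2).
\]
By continuity this holds also for $t=\sigma/a$, and we now use that value.

For a chain $w_0,\dots,w_{2n}$, the sums $Q_l=\sum_{|i-n|<l}q_i^2$ therefore satisfy $Q_l\le2M^2(Q_{l+1}-Q_l)$ for $1\le l\le n$. Hence $q_n\le Ce^{-cn}(q_0+q_{2n})$. Choose the chain with $\Re w_0-\Re w_{2n}\ge2na-1$. The real part drops by at most $S_n=na+o(n)$ on each half, and so by exactly $na+o(n)$. Thus $q_n/q_0$ and $q_n/q_{2n}$ are both $e^{o(n)}$, a contradiction.

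So $a=0$. Take $g_0=k_z$ and $g_j=0$ for $j\ge1$. Then $F_1\in e^{-tz}H^2$ for all $t$, so $F_1=0$ and $F_0\circ f_0=k_z$. Evaluating at $z$ gives $\|k_z\|\le M\|k_{f_0(z)}\|$, as required.
\end{proof}

\begin{prop}\label{P:last}
Suppose that $\lambda=1$, that $\varphi$ has zero step and is not an automorphism, and that $\theta_1=-\pi/2$ or $\theta_2=\pi/2$. Then $T-\zeta$ is not surjective for any $0<|\zeta|<1$.
\end{prop}
\begin{proof}
Suppose that it is, with constant $M$. We first show that $\inf_{\partial E_1}\epsilon=0$. If $iy$ is a limit point of $E_1$, then $|\psi(x+iy)|\le x$ for all $x>0$. Such $y$ form a null set, since $\psi\not\equiv0$. If the infimum were positive, the extended maximum principle would therefore keep $\arg\psi$ away from $\pm\pi/2$ on $E_1$, contrary to hypothesis.

After a reflection we thus have points $a_\nu$ with $\varphi^{a_\nu}\to z+i$. Let $z_j=x_j+iy_j$ be the orbit of $z_0=a_\nu$, with steps $p_j$; we suppress the index $\nu$. Then $p_0\to1/\sqrt5$. By Hurwitz's theorem the orbit extends backwards to $j\ge-n_\nu$, where $n_\nu\to\infty$, in such a way that $p_j\le1/2$ for all $j$ and $\max_{j\le0}\epsilon(z_j)\to0$. In particular $|\psi(z_j)|\le2x_j$. Let $k=k_\nu$ be the first index with $p_k\le p_0/2$.

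\emph{Step 1: $\max_{j\le k}\epsilon(z_j)\to0$.} Otherwise there is $\epsilon_0>0$, with $(1+\epsilon_0)^{-1/2}>|\zeta|$, such that along a subsequence there is a first index $j\le k$ with $\epsilon(z_j)\ge\epsilon_0$. Pass to a limit $\Phi$ of the maps $\varphi^{z_j}$. The earlier points converge to a backward orbit of $\Phi$ that satisfies the hypotheses of Proposition~\ref{P:back} with $r=(1+\epsilon_0)^{-1/2}$. So $\Phi(z)=cz+ib$, where $c-1\ge\epsilon_0$.

Let $l<j$ be the last index with $\epsilon(z_l)\le\epsilon_0/2$. For $l<n<j$ we have $|y_{n+1}-y_n|\le(4/\epsilon_0)(x_{n+1}-x_n)$. So $x_j+iy_l$ is at a bounded hyperbolic distance from $z_j$, and $\epsilon(x_j+iy_l)\to c-1$. But $\epsilon(x_j+iy_l)\le\epsilon(z_l)\le\epsilon_0/2$ by monotonicity, a contradiction.

It follows that the maps $\varphi^{z_j}$, $j\le k$, are uniformly close to upward translations, and that
\begin{equation}\label{E:track}
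0\le x_{j+1}-x_j\le y_{j+1}-y_j\asymp x_j.
\end{equation}
Put $I_j=[y_j,y_{j+1}]$ and
\[
\ell_j=\sup\{x/x_j:\ y\in I_j,\ \epsilon(x+iy)\ge M^2\},
\]
with $\sup\emptyset=0$. Then $\max_{j\le k}\ell_j\to0$. By \eqref{E:herg},
\begin{equation}\label{E:mass}
\mu([y-x,y+x])\le2x^2\epsilon(x+iy).
\end{equation}
Covering $I_j$ by intervals of length just above $\ell_jx_j$, we find that $\mu(I_j)\le C\ell_jx_j^2$.

\emph{Step 2: for each $n$ and all large $\nu$, there is $j\in[0,k]$ with $\ell_j>0$ and $\ell_{j-i}\le2\ell_j$ for $1\le i\le n$.} Otherwise, along a subsequence, $\ell_j\le\frac12\max_{1\le i\le n}\ell_{j-i}$ for all $j\in[0,k]$. Then $\sum_{j=0}^k\ell_j\le n\max_{j\le k}\ell_j\to0$. From \eqref{E:herg},
\[
1-\varphi^\#(z)\le\epsilon(z)-\Re\psi'(z)=\int\frac{2x^2}{|z-it|^4}\,d\mu(t).
\]
Given $t$, let $l=0$ if $t<y_0$, let $l=k$ if $t\ge y_k$, and otherwise choose $l<k$ with $t\in I_l$. Put $D=|z_l-it|$. By \eqref{E:track}, $|z_j-it|\ge c(D+|y_j-y_l|)$ for $0\le j\le k$, and
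\[
\sum_{j=0}^{k-1}\frac{x_j^2}{|z_j-it|^4}\le C\int_{\mathbb R}\frac{dy}{(D+|y-y_l|)^3}=\frac C{D^2}.
\]
Integrating with respect to $\mu$ gives
\[
\sum_{j=0}^{k-1}\bigl(1-\varphi^\#(z_j)\bigr)\le C\Bigl(\epsilon(z_0)+\epsilon(z_k)+\sum_{l=0}^{k-1}\ell_l\Bigr)\to0.
\]
By \eqref{E:dist} this forces $p_k/p_0\to1$, contrary to the choice of $k$.

\emph{Step 3.} Choose $j$ by Step 2, with $n\to\infty$ slowly, and normalize at $z_j$. Along a subsequence, $\psi\to ib$ locally uniformly for some $b>0$, and $I_j=[0,b_\nu]$ with $b_\nu\to b$. Write $\ell=\ell_j$, so that $\ell\to0$, and choose $t_1\in I_j$ with $\epsilon(\ell+it_1)=M^2$. For each fixed $Y$ we eventually have
\[
\epsilon\le M^2\quad\text{on}\quad\{x\ge2\ell,\ -Y\le y\le b_\nu\}.
\]
Since $|\psi'|\le\epsilon$, it follows that $\psi\to ib$ uniformly on the left edge of this region, and likewise at $\ell+it_1$. Put $t_0=\Im\varphi(\ell+it_1)$. For each fixed $m\ge1$, the intermediate value theorem then provides $t_{m+1}=t_m-b+o(1)$ with $\Im\varphi(2\ell+it_{m+1})=t_m$.

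Let $B_m(z)=\ell z+it_m$. Along a further subsequence, $B_m^{-1}\circ\varphi\circ B_{m+1}$ converges to a self-map $f_m$ for every $m\ge0$. We have $\Re f_m(z)\ge x$ and $f_0(1)=1+M^2$. For $m\ge1$ and fixed $z$ with $x\ge1$, consider the Poisson integral for $\Re\psi(B_{m+1}(z))$. By \eqref{E:mass}, intervals of length $\ell$ within distance $b/2$ of $t_{m+1}$ have mass at most $CM^2\ell^2$. So this part of $\mu$ contributes at most $CM^2\ell$, where $C$ is absolute. The rest contributes $O(\ell\,\epsilon(1+it_{m+1}))=o(\ell)$. Thus $\Re f_m(z)\le x+CM^2$.

Finally, given a finitely supported sequence $(g_m)$, solve \eqref{E:eq} with $g=\ell^{-1/2}\sum g_m\circ B_{m+1}^{-1}$ and $\|F\|\le M\|g\|$. Let $F_m$ be weak limits of $\ell^{1/2}F\circ B_m$. Since $|t_m-t_{m'}|/\ell\to\infty$ for $m\ne m'$, the different pieces are asymptotically orthogonal, and \eqref{E:system} holds. Lemma~\ref{L:system} gives $\Re f_0(1)\le M^2$, a contradiction.
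\end{proof}

This completes the proof of Theorem~\ref{T:main}. Its first consequence contains the formulas of \cite{EJ} for the spectral radius and the essential norm.

\begin{cor}
If $C_\varphi$ is bounded and $\varphi$ is not an automorphism, then $\sigma(C_\varphi)$ and its complement are both connected. The boundary of $\sigma(C_\varphi)$ lies in the essential spectrum, and the essential spectral radius is $\sqrt\lambda$.
\end{cor}
\begin{proof}
The spectrum is connected by inspection. If $e^{-s}$ lies outside the set \eqref{E:spec}, then so does $\exp(-s+te^{i\theta_1})$ for all $t\ge0$, so the complement is connected. Non-isolated boundary points of the spectrum of any operator belong to its essential spectrum.
\end{proof}

We can also remove the quasicontinuity hypothesis from the description of the spectrum in \cite{Gul,GK}.

\begin{cor}
Let $\varphi(z)=z+\psi(z)$, where $\psi$ is bounded and $\inf\Re\psi>0$. Let $Z$ be the set of limit values of $\psi(z)$ as $\Re z\to\infty$. Then
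\[
\sigma(C_\varphi)=\{0\}\cup\{e^{-ta}:t\ge0,\ a\in Z\}.
\]
\end{cor}
\begin{proof}
Here $|\psi|/x\to0$ exactly when $x\to\infty$. As $Z$ is compact and connected, its arguments fill $[\theta_1,\theta_2]$. For large $n$ the range of $\varphi_n$ lies in $E_\delta$, so $\rho=0$.
\end{proof}

Every radius $0<\rho<1$ occurs as well. For $c>0$, the map $\varphi(z)=z+cz/(z+1)$ is univalent and has $\theta_1=\theta_2=0$. A backward orbit starting outside $E_\delta$ has boundedly many points outside any given neighborhood of $0$. Near $0$ the real parts shrink at each step by a factor close to $1+c$. Hence $\rho=(1+c)^{-1/2}$, and the spectrum is the disc of that radius together with the segment $[0,1]$.

\end{document}
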